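# A farthest-point proof of the Li–Wang characterization of the Clifford torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that a compact orientable Lagrangian self-shrinker in $\mathbb C^2$ with $|A|^2\le 2$ is the Clifford torus. We give a short, self-contained proof using the second derivative test, one completed square and the divergence theorem. The proof does not need orientability, and it uses the bound $|A|^2\le2$ at only one point.

## 1. Introduction

Throughout, $M$ is a compact connected surface without boundary, and $J$ is multiplication by $i$ on $\mathbb C^2$. A smooth immersion $x:M\to\mathbb C^2$ is *Lagrangian* if $J$ maps each tangent plane onto the normal plane. It is a *self-shrinker* if
$$H=-x^\perp ,$$
where $H$ is the trace of the second fundamental form $h$. We write $|A|^2=\sum_{i,j}|h(e_i,e_j)|^2$ for an orthonormal tangent basis $e_1,e_2$. The basic example is the Clifford torus $\mathbb S^1(1)\times\mathbb S^1(1)$, on which $|A|^2\equiv2$.

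### Previous results

Castro and Lerma [2, Theorem 1.2] showed that a compact orientable Lagrangian self-shrinker with $|A|^2\le2$ is a torus with $|A|^2\equiv2$. They used the Gauss–Bonnet theorem and Smoczyk's theorem [7] that there are no Lagrangian self-shrinking spheres. They proved that the surface is the Clifford torus if its Gauss curvature does not change sign, and conjectured that this extra hypothesis is unnecessary. Li and Wang proved the conjecture.

**Theorem (Li–Wang [5, Theorem 1.2]).** *A compact orientable Lagrangian self-shrinker in $\mathbb C^2$ with $|A|^2\le2$ has $|A|^2\equiv 2$ and is the Clifford torus.*

Their proof starts from the Castro–Lerma result and then classifies the compact examples with constant $|A|^2$. This classification uses a Simons-type identity and a case analysis of $\nabla h$ at a point nearest to the origin. Cheng, Hori and Wei [3] extended it to complete surfaces by a longer computation, which involves a Simons-type identity for $|\nabla h|^2$. The proof in [5] is the simplest earlier proof of the theorem that I know of.

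### What is new

**Theorem 1.** *Let $x:M\to\mathbb C^2$ be a compact Lagrangian self-shrinker, orientable or not, and let $p$ be a point where $|x|$ attains its maximum. Then*
$$|A|^2(p)\ge2 .$$
*If equality holds, then $|A|^2\equiv2$ and, after a unitary change of coordinates, $x$ is a finite covering map onto $\mathbb S^1(1)\times\mathbb S^1(1)$.*

The hypothesis $|A|^2\le2$ forces equality, so Theorem 1 contains the Li–Wang theorem. For immersions, "is the Clifford torus" necessarily means "up to a finite covering", since all the hypotheses pass to finite covers.

The new ingredient is inequality (4) below. It replaces the Simons identity, the analysis of $\nabla h$, the Gauss–Bonnet theorem and Smoczyk's theorem. We never differentiate $h$, and we use no classification theorem. To my knowledge, the one-point statement is also new.

Section 2 contains the whole proof. An independent appendix gives a short proof of the other theorem in the introduction of [5], on nonnegative Gauss curvature.

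## 2. Proof of Theorem 1

Let $D$ be the Euclidean derivative and $\nabla$ the induced connection, so that $D_vw=\nabla_vw+h(v,w)$. We need two standard facts.

First, differentiating $\langle v,Jw\rangle=0$ for tangent fields $v,w$ shows that $C(u,v,w)=\langle h(u,v),Jw\rangle$ is totally symmetric. Hence, in any orthonormal tangent basis, the vectors $h_{ij}=h(e_i,e_j)$ have the form
$$h_{11}=aJe_1+cJe_2,\qquad h_{12}=cJe_1+bJe_2,\qquad h_{22}=bJe_1+dJe_2. \tag{1}$$
Consequently
$$H=(a+b)Je_1+(c+d)Je_2,\qquad |A|^2=a^2+3b^2+3c^2+d^2. \tag{2}$$

Second, since $D_vx=v$ and $x^\perp=-H$, the function $f=\frac12|x|^2$ satisfies
$$\nabla f=x^\top,\qquad \nabla^2f(v,v)=|v|^2-\langle H,h(v,v)\rangle,\qquad \Delta f=2-|H|^2. \tag{3}$$

**Step 1: the farthest point.** Put $r=|x(p)|>0$. At $p$ we have $x^\top=0$, so $H=-x$ has length $r$. Choose the basis at $p$ so that $H=rJe_1$. Then $a+b=r$ by (2). The second derivative test gives
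$$0\ge\nabla^2f(e_2,e_2)=1-rb .$$
Therefore
$$\boxed{\;|A|^2(p)\;\ge\;a^2+3b^2\;=\;2rb+(a-b)^2\;\ge\;2.\;} \tag{4}$$
This proves the inequality.

Assume from now on that $|A|^2(p)=2$. Then (4) gives $rb=1$ and $a=b=r/2$. Hence $r^2=2$.

**Step 2: the surface lies in a sphere.** At every point of $M$,
$$|H|^2=|x^\perp|^2\le|x|^2\le r^2=2 .$$
On the other hand, $\int_M(2-|H|^2)=\int_M\Delta f=0$. (We integrate against the Riemannian measure, so no orientation is needed.) Thus $|x^\perp|^2=|x|^2=2$ everywhere. In particular, $x$ is normal and $H=-x$ on all of $M$.

**Step 3: the surface is the Clifford torus.** Since $x$ is normal, $e_1=Jx/\sqrt2$ is a unit tangent field. Complete it locally to an orthonormal frame $e_1,e_2$. For every tangent vector $v$, the derivative $D_ve_1=Jv/\sqrt2$ is normal. So $e_1$ is parallel, hence so is $e_2$, and $h(v,e_1)=Jv/\sqrt2$. Since also $h_{11}+h_{22}=H=\sqrt2\,Je_1$, we obtain
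$$D_{e_1}e_1=D_{e_2}e_2=\tfrac1{\sqrt2}Je_1,\qquad D_{e_1}e_2=D_{e_2}e_1=\tfrac1{\sqrt2}Je_2 .$$
In particular $|A|^2\equiv2$.

The unit fields $u_\pm=(e_1\pm e_2)/\sqrt2$ therefore satisfy
$$D_{e_1}u_\pm=\tfrac1{\sqrt2}Ju_\pm,\qquad D_{e_2}u_\pm=\pm\tfrac1{\sqrt2}Ju_\pm .$$
Every derivative of $u_\pm$ lies in the complex line $L_\pm=\mathbb Cu_\pm$, so these two lines are locally constant. They are orthogonal, because $u_+,u_-,Ju_+,Ju_-$ are orthonormal. Replacing $e_2$ by $-e_2$ only interchanges them. As $M$ is connected, the pair $\{L_+,L_-\}$ is the same at every point.

Take these lines as unitary coordinate axes. The identity
$$x=-\sqrt2\,Je_1=-Ju_+-Ju_-$$
says that both coordinates of $x$ have modulus $1$. So $x$ immerses $M$ in $\mathbb S^1(1)\times\mathbb S^1(1)$. A local diffeomorphism from a compact surface to a connected surface is a finite covering, and the proof is complete. $\qquad\blacksquare$

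## 3. Remarks

**Sources of the ingredients.** The second derivative test at a farthest point is a classical device; for a recent use on self-shrinking hypersurfaces, see [4]. Li and Wang also work at extrema of $|x|$, but they do not use the sign of the Hessian there.

Step 2 is a standard argument, found in [2] and [8]. The conclusion of Step 3 is due to Castro and Lerma [2, Theorem 1.1], who deduce it from a classification theorem of Urbano. The parallel field $Jx$ is also used in [5] and [6]. We included a direct argument so that the proof depends on none of these papers.

**Higher dimensions.** Step 1 also shows that no compact Lagrangian self-shrinker in $\mathbb C^n$ with $n\ge3$ satisfies $|A|^2\le2$. At a farthest point, write $H=rJe_1$. Let $a=C(e_1,e_1,e_1)$, and let $b$ be the mean of the numbers $C(e_1,e_j,e_j)$ for $2\le j\le n$. Then $r=a+(n-1)b$, and the second derivative test gives $rb\ge1$. By the symmetry of $C$ and the Cauchy–Schwarz inequality,
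$$|A|^2\ge a^2+3(n-1)b^2=2rb+(a-b)^2+(n-2)b^2>2 .$$

**Scope.** Our proof bypasses the intermediate result [5, Proposition 4.2]. That proposition also excludes constant values of $|A|^2$ greater than $2$, which we neither need nor reprove.

## Appendix. Nonnegative Gauss curvature

The proof of the next theorem in [5] builds local frames by the implicit function theorem, and then patches local product structures using properties of the Abresch–Langer curves [1]. A single holomorphic function replaces both steps.

**Theorem 2 (Li–Wang [5]).** *A compact orientable Lagrangian self-shrinker in $\mathbb C^2$ with Gauss curvature $K\ge0$ is flat and is a product of two closed Abresch–Langer curves. Precisely, after a unitary change of coordinates, its lift to the universal cover is $(s,t)\mapsto(\gamma_1(s),\gamma_2(t))$, where $\gamma_1,\gamma_2$ are periodic unit-speed self-shrinking plane curves.*

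*Proof.* The normal part of $D_vx=v$ gives $\nabla^\perp_vH=h(v,x^\top)$. Since $\nabla^\perp_vJw=J\nabla_vw$, the 1-form $\alpha(v)=\langle H,Jv\rangle$ satisfies
$$(\nabla_v\alpha)(w)=C(x^\top,v,w). \tag{5}$$
Also $\alpha\not\equiv0$, because $H\ne0$ at a farthest point.

*Flatness.* We follow [5], including Smoczyk's argument as presented in [2, Theorem 2.1]. By (5), $\alpha$ is closed and $\operatorname{div}\alpha=\alpha(x^\top)$. If $M$ were a sphere, we would have $\alpha=d\theta$ with $\Delta\theta=\langle x^\top,\nabla\theta\rangle$. The strong maximum principle would make $\theta$ constant, a contradiction. By Gauss–Bonnet, $M$ is therefore a flat torus $\mathbb R^2/\Lambda$.

The Gauss equation now gives $|A|=|H|=|\alpha|$, so (5) gives $|\nabla\alpha|\le|x|\,|\alpha|$. Since $\alpha\not\equiv0$, Gronwall's inequality along curves shows that $\alpha$ has no zeros.

*Splitting.* Lift $x$ to $\mathbb R^2$, with Euclidean coordinates $s,t$, and use (1) with $e_1=x_s$ and $e_2=x_t$. The Gauss and Codazzi equations read
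$$ab+cd-b^2-c^2=0,\qquad a_t=c_s,\quad c_t=b_s,\quad b_t=d_s .$$
The first says that the shape operators $\begin{pmatrix}a&c\\c&b\end{pmatrix}$ and $\begin{pmatrix}c&b\\b&d\end{pmatrix}$ commute. After rotating the coordinates, we may therefore assume that $b=c=0$ at $(s,t)=(0,0)$. Define
$$P=(a+b)+i(c+d),\qquad Q=(a-3b)+i(d-3c).$$
Then $|P|=|\alpha|>0$ and $|P|^2-|Q|^2=8(ab+cd-b^2-c^2)=0$.

Let $\bar\partial=\frac12(\partial_s+i\partial_t)$. The Codazzi equations give
$$2\bar\partial P=(a_s-d_t)+2i(c_s+b_t),\qquad 2\bar\partial Q=(a_s-d_t)-2i(c_s+b_t).$$
So $\bar\partial Q$ is the complex conjugate of $\bar\partial P$.

Write $x^\top=\xi e_1+\eta e_2$ and $\zeta=\xi+i\eta$. Since $P=\alpha(e_1)+i\alpha(e_2)$, equation (5) reads
$$P_s=\xi(a+ic)+\eta(c+ib),\qquad P_t=\xi(c+ib)+\eta(b+id).$$
Hence $4\bar\partial P=\zeta P+\bar\zeta\bar Q$, and by conjugation $4\bar\partial Q=\bar\zeta\bar P+\zeta Q$. It follows that
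$$4\,(P\,\bar\partial Q-Q\,\bar\partial P)=\bar\zeta\,(|P|^2-|Q|^2)=0 .$$
Thus $Q/P$ is holomorphic and has modulus $1$, so it is constant. Its value at $(0,0)$ is $1$. Therefore $4(b+ic)=P-Q\equiv0$, that is,
$$x_{ss}=aJx_s,\qquad x_{st}=0,\qquad x_{tt}=dJx_t .$$

As in Step 3, the complex lines $\mathbb Cx_s$ and $\mathbb Cx_t$ are constant and orthogonal. Taking them as axes gives $x=(\gamma_1(s),\gamma_2(t))$. The equation $H=-x^\perp$ splits into the self-shrinker equations for $\gamma_1$ and $\gamma_2$.

Finally, $\Lambda$ contains a vector with nonzero first coordinate, and that coordinate is a period of $\gamma_1$. In the same way, $\gamma_2$ is periodic. $\qquad\blacksquare$
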